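\documentclass[reqno, 11pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator \dist {dist}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\title[Sharp decay exponents on tori of any dimension]{Sharp decay exponents for waves damped on general regions of tori of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the damped wave equation on a torus of any dimension, with a damping comparable to the $\beta$th power of the distance to the undamped set, $\beta\ge0$. When the damped region satisfies a cone condition, which holds for every $C^1$ domain, we prove decay at rate $t^{-\alpha}$ for all $\alpha<\frac{\beta+2}{\beta+3}$. No invariance, convexity, or smoothness of the damping is needed. If the boundary is smooth and lines touch it to order at most $m$, then $\beta$ improves to $\beta+1/m$. Examples in every dimension show that these exponents are optimal. The proof combines wave packets, a stopping time, and induction on scales.
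\end{abstract}

\maketitle

\section{Introduction}

Let $M=\Tb^d=(\Rb/2\pi\Zb)^d$ with $d\ge2$, and let $W\colon M\to[0,\infty)$ be a bounded Borel function. The damped wave equation and its energy are
\[
\begin{cases}
\partial_t^2v+W\partial_tv-\Delta v=0,\\
(v,\partial_tv)|_{t=0}=(v_0,v_1),
\end{cases}
\qquad \mathcal E(t)=\int_M|\partial_tv(t)|^2+|\nabla v(t)|^2 .
\]
If some geodesic avoids the support of $W$, there is no decay rate uniform over data of finite energy. The problem is then to find the exponents $\alpha$ for which
\begin{equation}\label{e:decay}
\mathcal E(t)^{1/2}\le Ct^{-\alpha}\left(\|v_0\|_{H^2(M)}+\|v_1\|_{H^1(M)}\right).
\end{equation}
Datchev and Kleinhenz \cite{DK} proved \eqref{e:decay} with $\alpha=\frac{\beta+2}{\beta+3}$ on $\Tb^2$ for dampings which depend on one variable and vanish to order $\beta$ at the edge of a strip. We show that the same exponent, up to the endpoint, holds for general shapes in every dimension.

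An open set $\omega\subset M$ satisfies the \textit{wide cone condition} if every point of $\omega$ is the vertex of a circular cone contained in $\omega$, of fixed height and of fixed half-aperture greater than $\pi/4$. Domains with $C^1$ boundary, Lipschitz domains with constant less than $1$, and finite unions of these all qualify. A smooth domain $\omega=\{\rho>0\}$, with $\nabla\rho\ne0$ on $\partial\omega$, has \textit{contact order at most $m$} if for each $x\in\partial\omega$ and each unit vector $e$ one of $\partial_e\rho(x),\dots,\partial_e^m\rho(x)$ is nonzero.

\begin{thm}\label{t:main}
Let $\beta\ge0$, and let $\omega\subsetneq M$ be a nonempty open set satisfying the wide cone condition. Suppose that $W=0$ outside $\omega$ and that
\begin{equation}\label{e:wass}
C^{-1}\dist(x,M\setminus\omega)^\beta\le W(x)\le C\dist(x,M\setminus\omega)^\beta,\qquad x\in\omega.
\end{equation}
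\begin{enumerate}
\item[(a)] The estimate \eqref{e:decay} holds for every $\alpha<\dfrac{\beta+2}{\beta+3}$.
\item[(b)] If $\omega$ is smooth with contact order at most $m$, it holds for every $\alpha<\dfrac{\beta+\frac1m+2}{\beta+\frac1m+3}$.
\item[(c)] For every $W$ as above, \eqref{e:decay} fails beyond the threshold in {\rm(a)} when $\omega=\{|x_1|<1\}$, and beyond the threshold in {\rm(b)} when $\omega=\{x_1^2+\dots+x_{d-1}^2+x_d^m<1\}$ with $m\ge2$ even.
\end{enumerate}
\end{thm}

Parts (a) and (b) come from a statement about the integrals of $W$ along lines. We regard functions on $M$ as periodic functions on $\Rb^d$, and put
\[
W_r^+(x)=\sup_{|y|<r}W(x+y),\qquad W_r^-(x)=\inf_{|y|<r}W(x+y).
\]
These functions are semicontinuous. Consider the following hypotheses, in which $\gamma\ge0$.
\begin{enumerate}
\item[(H)] There are $T,C_0>0$ such that, for every segment $\mathcal I$ of length $T$ and every $r\in(0,1]$,
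\[
\int_{\mathcal I}W_r^+\le C_0\int_{\mathcal I}W_r^-+C_0r^\gamma .
\]
\item[(C)] There are $\vartheta\in(\pi/4,\pi/2)$ and $s_0,c_0>0$ such that each $x$ with $W(x)>0$ has a unit vector $\nu(x)$ with this property. If $|y|\le s_0$ and $y$ makes an angle at most $\vartheta$ with $\nu(x)$, then $W(x+y)\ge c_0W(x)$. If in addition $|y|\ge s_0/2$, then $W(x+y)\ge c_0$.
\end{enumerate}

\begin{thm}\label{t:gen}
Suppose that $W$ satisfies {\rm(H)} and is bounded below by a positive constant on some ball. Then \eqref{e:decay} holds for every $\alpha<\frac{\gamma+2}{\gamma+4}$. If $W$ also satisfies {\rm(C)}, then \eqref{e:decay} holds for every $\alpha<\frac{\gamma+2}{\gamma+3}$.
\end{thm}

\subsection*{Remarks}
\begin{enumerate}
\item The case $\beta=0$ is included. The indicator function of any $C^1$ domain in $\Tb^d$ gives every $\alpha<2/3$, and the indicator function of a round ball gives every $\alpha<5/7$.

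\item Hypothesis (H) follows from the pointwise bound $W(x)\le C(W(y)+|x-y|^\gamma)$. That bound holds if $|\nabla W|\le CW^{1-\e}$, with $\gamma=1/\e\ge1$. The first part of Theorem \ref{t:gen} then gives every $\alpha<\frac{1+2\e}{1+4\e}$, with no assumption on the shape of $\{W>0\}$. This extends \cite[Theorem 2.6]{AL} to $d\ge3$, as asked in Question (5) of that paper.

\item We do not prove \eqref{e:decay} at the threshold values of $\alpha$, as \cite{DK} does for strips. We also leave open whether (C) can be dropped. For regions with narrow corners, such as cubes, our proof gives only the first part of Theorem \ref{t:gen}.
\end{enumerate}

Exponential decay under geometric control is due to Rauch and Taylor \cite{RT}, and the general logarithmic rate to Lebeau \cite{Leb} and Burq \cite{Burq}. Polynomial rates for the square and for partially rectangular domains were found by Liu and Rao \cite{LR} and by Burq and Hitrik \cite{BH}. Anantharaman and L\'eautaud \cite{AL} deduced $\alpha=1/2$ from Schr\"odinger observability, which holds from any open subset of a torus \cite{Jaf,Kom,AM}. They also showed that $\alpha\le1$ when a geodesic avoids the support of $W$. Deng \cite{Deng} recently improved the general rate on $\Tb^2$ to $o(t^{-1/2})$. For a strip, the exponent $2/3$ was identified by Nonnenmacher (in the appendix to \cite{AL}) and Stahn \cite{Stahn}, and the exponent $\frac{\beta+2}{\beta+3}$ by Kleinhenz \cite{Kle19} and Datchev and Kleinhenz \cite{DK}. L\'eautaud and Lerner \cite{LL} treat dampings which vanish only on a subtorus.

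The closest earlier results concern non-invariant dampings on $\Tb^2$. Sun \cite{Sun} discovered that positive curvature of $\partial\omega$ replaces $\beta$ by $\beta+1/2$. Kleinhenz \cite{Kle25} and Datchev, Kleinhenz and Prouff \cite{DKP} extended this to other shapes, obtaining $\beta+1/m$ for contact order $m$, and Achammer and Kleinhenz \cite{AK} proved matching lower bounds for superellipses. The idea that averages of $W$ along geodesics determine the exponent comes from these papers. Their decay estimates reach the endpoint, and \cite{DKP} allows corners. They rest on a normal form reduction to a one-dimensional problem, which needs smooth damping: in \cite{DKP}, $W\in W^{9,\infty}$ and $\beta\ge9$. When $d\ge3$, $W$ has no invariance, and a tube of parallel geodesics is undamped, we know of no earlier exponent beyond $1/2$.

Here is the idea of the proof. At frequency $q$, the damping reflects nearly tangent waves from a layer of thickness $1/K$, where $K=q^{1/(\gamma+2)}$. We follow each wave packet only until it has met a unit amount of damping. By (H), its deflection up to that moment is controlled by the absorbed energy, and this gives a resolvent bound of about $K^2$. To reach $K$ we must use the thinness of the layer. We do so against test functions which vary slowly across it, by an induction on scales of the kind used in Fourier restriction theory \cite{Wolff}. Sorting frequencies by their resonances, in the spirit of \cite{AM}, supplies enough such test functions. The angle $\pi/4$ appears because a wider cone meets either a given subspace or its orthogonal complement.

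\section{Proof of Theorem \ref{t:gen}}

We use two known results. Norms without a subscript are those of $L^2(M)$. First, by the theorem of Borichev and Tomilov \cite{BT}, in the form \cite[Proposition 2.4]{AL}, if $W>0$ on a ball then \eqref{e:decay} is equivalent to
\begin{equation}\label{e:res}
\|(-\Delta+iqW-q^2)^{-1}\|_{L^2\to L^2}\le Cq^{1/\alpha-1}\qquad\text{for all large }q.
\end{equation}
Second, for any ball $B\subset M$ there is $C$ such that
\begin{equation}\label{e:obs}
\|w\|\le C\left(\|(-\Delta-q^2)w\|+\|w\|_{L^2(B)}\right),\qquad w\in H^2(M),\ q\in\Rb.
\end{equation}
This is Schr\"odinger observability \cite[Theorem 4]{AM} in resolvent form \cite[Theorem 5.1]{Mil}. We fix $B$ so that $W$ is bounded below on it.

Fix $\eta>0$, small in terms of $d$ and $\gamma$, and for large $q$ write
\[
P=-\Delta-q^2,\qquad \Gamma=qW,\qquad K=q^{1/(\gamma+2)},\qquad b=q^\eta,\qquad \lambda=q^{\eta^2}.
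\]
Constants implicit in $\lesssim$ may depend on $W$ and $\eta$. Exponents, as in $b^C$ and $\lambda^C$, depend only on $d$ and $\gamma$. Let
\[
(P+i\Gamma)u=f,\qquad \|u\|=1,\qquad \|f\|\le1,\qquad \delta=\max(\|f\|^{1/2},q^{-1}).
\]
The imaginary part of $\langle f,u\rangle$ is $\|\Gamma^{1/2}u\|^2$. Hence
\begin{equation}\label{e:basic}
\|f\|\le\delta,\qquad\|\Gamma^{1/2}u\|\le\delta,\qquad\|Pu\|\lesssim q^{1/2}\delta .
\end{equation}
We will prove that
\begin{equation}\label{e:goal}
1\lesssim b^CK\delta\quad\text{under (H)},\qquad\qquad 1\lesssim b^CK^{1/2}\delta\quad\text{under (H) and (C)}.
\end{equation}
Since $K\le q^{1/2}$, either estimate forces $\delta^2=\|f\|$. As $P+i\Gamma$ is Fredholm of index zero, its inverse then has norm $\lesssim b^{2C}K^2$ or $\lesssim b^{2C}K$, respectively. Because $\eta$ is arbitrarily small, the theorem follows from \eqref{e:res}.

We measure the failure of $u$ to solve the free equation by $U_tu$, where $U_t=e^{itP}-1$. Note that $\|U_tu\|\lesssim tq^{1/2}\delta$ for $t\ge0$.

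\subsection*{Wave packets}
Given a scale $\kappa\in[b,K]$, put
\[
r=\lambda/\kappa,\qquad \Gamma^\pm=qW_r^\pm,\qquad \Phi(y)=\kappa^d(1+\kappa|y|)^{-N},
\]
where $N$ may be taken as large as we please. Fix a real $\varphi\in C_c^\infty(\Rb^d)$ with $\sum_{\zeta\in\Zb^d}\varphi(\cdot-\zeta)^2=1$. For $\theta\in\kappa\Zb^d$ let $h_\theta=\varphi((D-\theta)/\kappa)h$, where $D=-i\nabla$. Then $\langle h,h'\rangle=\sum_\theta\langle h_\theta,h'_\theta\rangle$, and
\begin{gather}
|e^{itP}h_\theta(x)|\lesssim(\Phi*|h_\theta|)(x+2t\theta),\qquad 0\le t\le\kappa^{-2},\label{e:ker}\\
\sum_\theta|h_\theta|^2+\sum_\theta(\Phi*|h_\theta|)^2\lesssim\Phi*|h|^2 .\label{e:sq}
\end{gather}
Both bounds are standard. For \eqref{e:ker}, take $\tilde\varphi\in C_c^\infty$ equal to $1$ on the support of $\varphi$, and integrate by parts in the kernel of $e^{itP}\tilde\varphi((D-\theta)/\kappa)$. For \eqref{e:sq}, write $h_\theta(x)=\int\kappa^d\check\varphi(\kappa y)e^{i\theta\cdot y}h(x-y)\,dy$ and apply Bessel's inequality on each cube of a grid of side $2\pi/\kappa$. This bounds the first sum. The second follows from the Cauchy--Schwarz inequality and $\Phi*\Phi\lesssim\Phi$.

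The amplitude of $u$ along the ray $t\mapsto x+2t\theta$ is
\[
a(t)=a_\theta(t,x)=e^{itP}u_\theta(x).
\]

\begin{lem}\label{l:ray}
There are functions $g_\theta\ge0$ with $\sum_\theta\|g_\theta\|^2\lesssim\delta^2$ and the following property. For an interval $J\subset[0,\kappa^{-2}]$, define functions of $(x,\theta)$ by
\[
S^\pm(J)=\int_J\Gamma^\pm(x+2t\theta)\,dt,\qquad G(J)^2=\int_Jg_\theta(x+2t\theta)^2\,dt.
\]
Then
\begin{equation}\label{e:ray}
S^-(J)^{1/2}\min_J|a|\le G(J),\qquad\int_J|\partial_ta|\,dt\le(1+S^+(J))^{1/2}G(J).
\end{equation}
\end{lem}

\begin{proof}
Let $g_\theta$ be a large constant times
\[
(\Gamma^-)^{1/2}\,\Phi*|u_\theta|+(1+\Gamma^+)^{-1/2}\,\Phi*|(Pu)_\theta|.
\]
By \eqref{e:ker} we have $(\Gamma^-)^{1/2}|a|\le g_\theta$ and $|\partial_ta|\le(1+\Gamma^+)^{1/2}g_\theta$, with $\Gamma^\pm$ and $g_\theta$ evaluated at $x+2t\theta$. This gives \eqref{e:ray}. Next, $\Gamma^-(x+y)\le\Gamma(x)\le\Gamma^+(x+y)$ for $|y|<r$, and $\int_{|y|\ge r}\Phi\lesssim\lambda^{d-N}\le q^{-10}$. So \eqref{e:sq} and \eqref{e:basic} give
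\[
\sum_\theta\|g_\theta\|^2\lesssim\int|u|^2\,\Phi*\Gamma^-+\int|Pu|^2\,\Phi*\frac1{1+\Gamma^+}\lesssim\int\Gamma|u|^2+\int\frac{|f|^2+\Gamma^2|u|^2}{1+\Gamma}+q^{-9}\lesssim\delta^2.\qedhere
\]
\end{proof}

If $J$ does not depend on $(x,\theta)$, then translation invariance of the norm gives
\begin{equation}\label{e:G}
\sum_\theta\|G(J)\|^2\lesssim|J|\delta^2 .
\end{equation}

\begin{lem}\label{l:stop}
For all $t\ge0$ we have $\|U_tu\|\lesssim\lambda^{\gamma/2}(t^{1/2}+Kt)\delta$.
\end{lem}

\begin{proof}
Since $\|U_{t+s}u\|\le\|U_tu\|+\|U_su\|$, it is enough to treat $t\le K^{-2}$. The case $t\le1/q$ follows from \eqref{e:basic}, so let $1/q\le t\le K^{-2}$. Take $\kappa=K$, and recall that $\|U_tu\|^2=\sum_\theta\|a(t)-a(0)\|^2$.

The terms with $|\theta|<q/2$ involve only frequencies where $|P|\gtrsim q^2$. They contribute $\lesssim q^{-4}\|Pu\|^2\lesssim t\delta^2$.

Let $|\theta|\ge q/2$ and $J\subset[0,t]$. Cut the ray over $J$ into segments of length $T$ and one shorter segment. The latter contributes $O(1)$ to $S^+(J)$. By (H) and $qK^{-2}r^\gamma=\lambda^\gamma$,
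\begin{equation}\label{e:compare}
S^+(J)\lesssim S^-(J)+q|J|r^\gamma+1\lesssim S^-(J)+\lambda^\gamma .
\end{equation}
If $S^-([0,t])\le1$, then \eqref{e:ray} and \eqref{e:compare} give
\begin{equation}\label{e:inc}
|a(t)-a(0)|\lesssim\lambda^{\gamma/2}G([0,t]).
\end{equation}
Otherwise, stop at the time $t_1$ for which $J=[0,t_1]$ has $S^-(J)=1$. Then
\[
|a(0)|\le\min_J|a|+\int_J|\partial_ta|\lesssim\lambda^{\gamma/2}G([0,t]).
\]
The same bound holds for $|a(t)|$, using an interval which ends at $t$. So \eqref{e:inc} holds in both cases, and \eqref{e:G} completes the proof.
\end{proof}

The function $w=\int_0^1e^{itP}u\,dt$ satisfies $Pw=-iU_1u$, so Lemma \ref{l:stop} gives $\|Pw\|+\|w-u\|\lesssim\lambda^{\gamma/2}K\delta$. Also $\|u\|_{L^2(B)}\lesssim\delta$. Applying \eqref{e:obs} to $w$ proves the first estimate in \eqref{e:goal}.

\subsection*{Slowly varying test functions}
From now on we assume (C). For a small $c_1>0$, let $\Omega$ be the set of $x$ such that $W\ge c_0$ on $B(x,3c_1)$. Fix $p\in C^\infty(M;[0,1])$ which equals $1$ on $\Omega+B(0,c_1)$ and vanishes where $W<c_0$.

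Let $\Lambda\subset\Rb^d$ be a subspace spanned by integer vectors, with orthogonal projection $\pi_\Lambda$. All estimates below are uniform in $\Lambda$. Let $\mu$ be the Haar probability measure on the subtorus of $M$ tangent to $\Lambda^\perp$, and set
\[
p_\Lambda(x)=\int p(x+y)\,d\mu(y)=\sum_{\zeta\in\Lambda\cap\Zb^d}\hat p(\zeta)e^{i\zeta\cdot x},\qquad V_\tau=\{p_\Lambda<\tau\}.
\]
The derivatives of $p_\Lambda$ are bounded. In particular $\dist(V_\tau,M\setminus V_{\tau'})\gtrsim\tau'-\tau$ for $\tau<\tau'$. The sets $V_\tau$ are invariant under translations by $\Lambda^\perp$.

\begin{lem}\label{l:cone}
There are $c_2,c_3>0$ and $I\in\mathbb N$, independent of $\Lambda$, such that $V_{c_2}\cap\{W>0\}$ is covered by at most $I$ sets $A_i$, each with a unit vector $e_i\in\Lambda$ for which
\[
W(x+\varrho e_i+y)\ge c_0W(x)\qquad\text{whenever }x\in A_i,\quad0<\varrho\le s_0/2,\quad|y|\le c_3\varrho .
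\]
\end{lem}

\begin{proof}
Cover $M$ by boundedly many balls of radius $c_1/2$. One of them has $\mu$-measure at least some $c_2>0$ independent of $\Lambda$. Translating it by a point of the subtorus which it contains, we get $\mu(B(0,c_1))\ge c_2$. Hence $p_\Lambda(x)\ge c_2$ whenever $x+\Lambda^\perp$ meets $\Omega$.

Let $W(x)>0$. At least one of $\Lambda$ and $\Lambda^\perp$ contains a unit vector $e$ making an angle at most $\pi/4$ with $\nu(x)$. If $e\in\Lambda^\perp$, then $x+\frac34s_0e\in\Omega$ by (C), provided $c_1$ is small, and so $x\notin V_{c_2}$. Thus $e\in\Lambda$ for $x\in V_{c_2}$. Let $\{e_i\}$ be an angular $\frac12(\vartheta-\frac\pi4)$-net in the unit sphere of $\Lambda$, and put $x$ in $A_i$ when $e_i$ is a net point closest to $e$. The conclusion follows from (C).
\end{proof}

Fix a radial $\sigma\in C_c^\infty(B(0,2);[0,1])$ equal to $1$ on $B(0,1)$, and write $\sigma_k=\sigma(\pi_\Lambda D/k)$. The next lemma is the main estimate. It extends the $t^{1/2}$ bound of Lemma \ref{l:stop} from times $K^{-2}$ to times $(Kk)^{-1}$.

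\begin{lem}\label{l:main}
If $k\ge b$ and $0<t\le(Kk)^{-1}$, then $\|\sigma_kU_tu\|_{L^2(V_{c_2/2})}\lesssim b^3t^{1/2}\delta$.
\end{lem}

\begin{proof}
Define
\[
H(k,\tau)=\delta+\sup_{0<t\le(Kk)^{-1}}t^{-1/2}\|\sigma_kU_tu\|_{L^2(V_\tau)}.
\]
For $k\ge K/b^2$, Lemma \ref{l:stop} gives $H(k,\tau)\lesssim\lambda^{\gamma/2}b\,\delta$. We claim that, for some $C_1\ge1$,
\begin{equation}\label{e:step}
H(k,\tau)\lesssim\lambda H(C_1bk,\tau')+b^{1/2}\delta\qquad\text{if }b\le k\le K/b^2\text{ and }\tau'=\tau+\tfrac12\eta c_2\le c_2 .
\end{equation}
Starting from $\tau=c_2/2$, fewer than $1/\eta$ applications of \eqref{e:step} lead to the range $k\ge K/b^2$. Since $\lambda^{1/\eta}=b$, the lemma follows.

To prove \eqref{e:step}, use wave packets at scale $\kappa=bk$. Let $0<t\le(Kk)^{-1}$, so that $t\le\kappa^{-2}$. Let $\tau<\tau_1<\tau_2<\tau'$ be equally spaced. Take $h$ of norm one vanishing outside $V_\tau$, and put $\psi=\sigma_kh$. We must estimate
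\begin{equation}\label{e:pair}
\langle\sigma_kU_tu,h\rangle=\sum_\theta\int_M\bigl(a(t)-a(0)\bigr)\overline{\psi_\theta}\,dx .
\end{equation}
The operator $\sigma_k$ averages translations against a kernel which decays rapidly at scale $1/k\le q^{-\eta}$. So by \eqref{e:sq}, the region $x\notin V_{\tau_1}$ contributes $O(q^{-\infty})\|U_tu\|\lesssim t^{1/2}\delta$ to \eqref{e:pair}, and we discard it.

Only those $\theta$ with $|\pi_\Lambda\theta|\lesssim\kappa$ contribute, and we restrict all sums to them. Choose $C_1$ so that $\sigma_{C_1\kappa}$ acts as the identity on the corresponding frequency cells, and abbreviate $H'=H(C_1\kappa,\tau')$. Since $t|\pi_\Lambda\theta|\lesssim b/K$ and $r$ both tend to zero,
\begin{equation}\label{e:stay}
B(x+2t'\theta,r)\subset V_{\tau_2}\qquad\text{for }x\in V_{\tau_1},\ 0\le t'\le t.
\end{equation}
Divide $[0,t]$ into $n\lesssim b$ intervals $J_1,\dots,J_n$ of equal length $s\le(C_1K\kappa)^{-1}$. Let $O_j=O_j(x,\theta)$ be the oscillation of $a$ on $J_j$, and let $G_j=G(J_j)$. Put $L=I/c_0$. For a given $(x,\theta)$, call the index $j$
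\begin{itemize}
\item \textit{strong} if $S^-(J_j)\ge1$,
\item \textit{weak} if $S^-(J_j)<1$ and $S^+(J_j)\le L$,
\item \textit{critical} if $S^-(J_j)<1$ and $S^+(J_j)>L$.
\end{itemize}

1. We first show that few indices matter. Let $\mathcal A=\mathcal A(x,\theta)$ consist of the critical indices, together with the first and last strong indices if there are any. By \eqref{e:ray}, $O_j\lesssim G_j$ for weak $j$, and $|a|\le G_j+O_j$ on $J_j$ for strong $j$. Telescope $a(t)-a(0)$ over the intervals before the first strong one and after the last strong one. Bound the increment over the remaining middle portion by the sum of the values of $|a|$ at its two ends. This gives
\begin{equation}\label{e:tele}
|a(t)-a(0)|\lesssim\sum_{j=1}^nG_j+\sum_{j\in\mathcal A}O_j .
\end{equation}

2. Next we bound the oscillations. If $[t',t'+s']\subset J_j$, then
\[
a(t'+s')-a(t')=e^{it'P}(\sigma_{C_1\kappa}U_{s'}u)_\theta .
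\]
By \eqref{e:ker}, \eqref{e:stay} and \eqref{e:sq},
\begin{equation}\label{e:dyadic}
\sum_\theta\|a(t'+s')-a(t')\|^2_{L^2(V_{\tau_1})}\lesssim\|\sigma_{C_1\kappa}U_{s'}u\|^2_{L^2(V_{\tau'})}+O(q^{-\infty})\|U_{s'}u\|^2\lesssim s'H'^2 .
\end{equation}
We now argue as in the Rademacher--Menshov theorem. Let $l_*\lesssim\log q$ be the least $l\ge0$ with $2^{-l}s\le1/q$. Let $\Delta_l$ be the $\ell^2$ norm of the increments of $a$ over the $2^l$ dyadic subintervals of $J_j$. Then
\[
O_j\lesssim\sum_{l=0}^{l_*}\Delta_l+\Big(q^{-1}\int_{J_j}|\partial_ta|^2\Big)^{1/2}.
\]
We have $\sum_\theta\|\Delta_l\|^2_{L^2(V_{\tau_1})}\lesssim sH'^2$ by \eqref{e:dyadic}, and $\sum_\theta\|\partial_ta\|^2\le\|Pu\|^2\lesssim q\delta^2$. Therefore
\begin{equation}\label{e:osc}
\sum_\theta\|O_j\|^2_{L^2(V_{\tau_1})}\lesssim(\log q)^2sH'^2 .
\end{equation}

3. Finally we show that critical indices are rare. Fix $\theta$ and $j$, and let $\mathcal L$ be the set of $x\in V_{\tau_1}$ for which $j$ is critical. We claim that
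\begin{equation}\label{e:thin}
\int_{\mathcal L}|\psi_\theta|^2\lesssim\frac\lambda b\|\psi_\theta\|^2 .
\end{equation}
Define $\Gamma_i^+$ and $S_i^+$ like $\Gamma^+$ and $S^+$, with $W$ replaced by $W1_{A_i}$. By \eqref{e:stay}, $S^+\le\sum_iS_i^+$ on $V_{\tau_1}$. So $\mathcal L$ is the union of the sets $\mathcal L_i=\mathcal L\cap\{S_i^+(J_j)>1/c_0\}$. If $2r/c_3\le\varrho\le s_0/2$, then Lemma \ref{l:cone} gives
\[
\Gamma^-(z+\varrho e_i)\ge c_0\Gamma_i^+(z)\qquad\text{for all }z.
\]
Thus, if $x\in\mathcal L_i$, the index $j$ is strong at $x+\varrho e_i$, and that point is not in $\mathcal L_i$. It follows that $\mathcal L_i$ meets any segment of length $1/k$ parallel to $e_i$ in a set of length $\lesssim r$. On such a segment
\[
\sup|\psi_\theta|^2\lesssim k\int\left(|\psi_\theta|^2+k^{-2}|\partial_{e_i}\psi_\theta|^2\right).
\]
Average over all translates of the segment. Since $e_i\in\Lambda$, we have $\|\partial_{e_i}\psi_\theta\|\le2k\|\psi_\theta\|$, and we obtain $\int_{\mathcal L_i}|\psi_\theta|^2\lesssim rk\|\psi_\theta\|^2$. This is \eqref{e:thin}, because $rk=\lambda/b$.

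Summing \eqref{e:thin} over $j$ and $\theta$ gives
\[
\sum_\theta\int_{V_{\tau_1}}(\#\mathcal A)\,|\psi_\theta|^2\lesssim1+n\lambda/b\lesssim\lambda .
\]
Insert \eqref{e:tele} into \eqref{e:pair}, and use the Cauchy--Schwarz inequality with \eqref{e:G} and \eqref{e:osc}. As $ns=t$, we get
\[
|\langle\sigma_kU_tu,h\rangle|\lesssim ns^{1/2}\delta+\lambda^{1/2}(\log q)(ns)^{1/2}H'\lesssim t^{1/2}\bigl(b^{1/2}\delta+\lambda H'\bigr),
\]
which proves \eqref{e:step}.
\end{proof}

\subsection*{Resonances}
Let $\Pi_E$ be the spectral projection onto $|P|\le E$, and define
\[
\mathcal N=\sup_{E\ge1}E^{-1/2}\|\Pi_EPu\|<\infty .
\]
Summing over dyadic ranges of $|P|$ gives
\begin{equation}\label{e:tail}
\|(1-\Pi_E)u\|\lesssim E^{-1/2}\mathcal N,\qquad E\ge1 .
\end{equation}
Applying \eqref{e:obs} to $\Pi_1u$ and using \eqref{e:tail}, we find $1\lesssim\mathcal N+\delta$. So the following lemma proves the second estimate in \eqref{e:goal}, and with it Theorem \ref{t:gen}.

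\begin{lem}\label{l:res}
We have $\mathcal N\lesssim b^CK^{1/2}\delta$.
\end{lem}

\begin{proof}
If $E\ge q$, then $E^{-1/2}\|\Pi_EPu\|\lesssim\delta$ by \eqref{e:basic}. Fix $E\in[1,q]$. For $\xi\in\Zb^d$ and $0\le j\le d+1$, set
\[
R_j=Eb^{3^j},\qquad\Lambda_j(\xi)=\operatorname{span}\{\zeta\in\Zb^d\colon|\zeta|\le\lambda,\ |\xi\cdot\zeta|\le R_j\}.
\]
These subspaces increase with $j$, so there is a least $j\le d$ with $\Lambda_j(\xi)=\Lambda_{j+1}(\xi)$. Sort the frequencies with $||\xi|^2-q^2|\le E$ into classes according to the pair $(j,\Lambda)$, where $\Lambda=\Lambda_j(\xi)$. There are $\lesssim\lambda^{d^2}$ classes. In a given class,
\begin{equation}\label{e:class}
|\pi_\Lambda\xi|\lesssim\lambda^CR_j,\qquad\qquad|\xi\cdot\zeta|>R_{j+1}\quad\text{for }\zeta\in\Zb^d\setminus\Lambda,\ |\zeta|\le\lambda .
\end{equation}
The first bound follows from Cramer's rule, since the Gram determinant of linearly independent integer vectors is at least $1$.

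Let $h$ have norm one and frequencies in one class. We estimate $\langle Pu,h\rangle$. Take $k=\lambda^CR_j$ with $C$ large enough that, for $\xi$ in the class and $\zeta'\in\Lambda$ with $|\zeta'|\le\lambda$,
\begin{equation}\label{e:shift}
|\pi_\Lambda(\xi+\zeta')|\le k,\qquad\bigl||\xi+\zeta'|^2-q^2\bigr|\le k .
\end{equation}
Then $b\le k\le Eb^C$, with a new exponent $C$. Let $\chi=\chi_0(p_\Lambda)$, where $\chi_0$ is a fixed smooth function equal to $0$ on $(-\infty,c_2/4]$ and to $1$ on $[c_2/3,\infty)$. The functions $\chi$, $\chi/p_\Lambda$, $\nabla\chi/p_\Lambda$ and $\Delta\chi/p_\Lambda$ have frequencies in $\Lambda$ and bounded derivatives of every order. Discarding their Fourier modes with $|\zeta'|>\lambda$, and those of $p$, costs $O(q^{-\infty})$. We omit such errors, which are absorbed because $\delta\ge1/q$.

1. The function $h_1=(1-\chi)h$ is supported in $V_{c_2/2}$. By \eqref{e:shift}, it equals both $\sigma_kh_1$ and $\Pi_kh_1$ up to such errors. With $t=(Kk)^{-1}$, write
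\[
U_tu=itPu+i\int_0^t(e^{isP}-1)Pu\,ds .
\]
Pairing with $h_1$ and using Lemma \ref{l:main} gives
\[
|\langle Pu,h_1\rangle|\lesssim b^3t^{-1/2}\delta+tk\|\Pi_kPu\|\lesssim E^{1/2}b^C\bigl(K^{1/2}\delta+K^{-1}\mathcal N\bigr).
\]

2. For the remaining part we have $\langle Pu,\chi h\rangle=\langle u,p_\Lambda w\rangle$, where
\[
w=p_\Lambda^{-1}\bigl(\chi Ph-2\nabla\chi\cdot\pi_\Lambda\nabla h-(\Delta\chi)h\bigr),\qquad\|w\|\lesssim k .
\]
Write $p_\Lambda=p-(p-p_\Lambda)$. Since $p$ vanishes where $W<c_0$ and $E\le q$, \eqref{e:basic} gives
\[
|\langle u,pw\rangle|\lesssim q^{-1/2}k\delta\le E^{1/2}b^C\delta .
\]
The frequencies of $(p-p_\Lambda)w$ are $\xi+\zeta'+\zeta$, with $\xi$ in the class, $\zeta'\in\Lambda$, $\zeta\notin\Lambda$, and $|\zeta|,|\zeta'|\le\lambda$. By \eqref{e:class} and \eqref{e:shift},
\[
\bigl||\xi+\zeta'+\zeta|^2-q^2\bigr|\ge2R_{j+1}-k-3\lambda^2>R_{j+1}.
\]
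So \eqref{e:tail} gives
\[
|\langle u,(p-p_\Lambda)w\rangle|\lesssim kR_{j+1}^{-1/2}\mathcal N=\lambda^CE^{1/2}b^{-3^j/2}\mathcal N\le\lambda^CE^{1/2}b^{-1/2}\mathcal N .
\]

Summing over the classes and taking the supremum over $E$, we obtain
\[
\mathcal N\lesssim b^CK^{1/2}\delta+\bigl(b^CK^{-1}+\lambda^Cb^{-1/2}\bigr)\mathcal N .
\]
For small $\eta$ the last coefficient tends to zero as $q\to\infty$, and that term can be absorbed.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

\begin{proof}[Proof of (a) and (b)]
We check the hypotheses of Theorem \ref{t:gen}. Write $\mathsf d(x)=\dist(x,M\setminus\omega)$. Choose $\vartheta>\pi/4$ smaller than the half-aperture of the cones in $\omega$, and $s_0$ smaller than half their height. If $x\in\omega$ and $y$ lies in the resulting smaller cone, then $\mathsf d(x+y)\gtrsim|y|$. Hence $\mathsf d(x)\le\mathsf d(x+y)+|y|\lesssim\mathsf d(x+y)$, and \eqref{e:wass} gives (C).

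If $\dist(x,\partial\omega)>2r$, then $W_r^+(x)\lesssim W_r^-(x)$. Otherwise $W_r^+(x)\lesssim r^\beta$. Thus (H) holds with $T=1$ and $\gamma=\beta$, which proves (a).

In case (b), compactness gives $\sum_{j=0}^m|\partial_e^j\rho(x)|\gtrsim1$ for all $x\in M$ and all unit vectors $e$. So each unit segment splits into boundedly many pieces, on each of which one of these derivatives is bounded away from zero. By the standard sublevel set estimate, $|\rho|\le Cr$ only on a subset of length $O(r^{1/m})$. Thus (H) holds with $\gamma=\beta+1/m$.
\end{proof}

For (c), write $x=(x',z)\in\Tb^{d-1}\times\Tb$, and denote the average in $z$ of a function $h$ by $[h]$. The next lemma replaces $W$ by its average, as is done in \cite{Sun,AK}. Using a smooth minorant lets us do this for rough $W$.

\begin{lem}\label{l:lower}
Let $Z\subset\Tb^{d-1}$ be an open set with nonempty smooth boundary on which $[W]=0$. Suppose that, for some $c\in(0,1/2)$ and all small $\ell>0$,
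\[
[W]\lesssim\ell^\gamma\ \text{ where }\dist(x',Z)\le3\ell,\qquad[W^-_{c\ell}]\gtrsim\ell^\gamma\ \text{ where }\ell/2\le\dist(x',Z)\le3\ell .
\]
Then \eqref{e:res} fails for every $\alpha>\frac{\gamma+2}{\gamma+3}$.
\end{lem}

\begin{proof}
Fix a small $\eta>0$. For large integers $n$, let $\ell=n^{\eta-1/(\gamma+2)}$, so that $n\ell^2\ge n^{2\eta}$. Let $\phi_0$ be a normalized first Dirichlet eigenfunction of $\{\dist(x',Z)<2\ell\}$, with eigenvalue $E_0=O(1)$. These domains form a smooth family, so the derivatives of $\phi_0$ are bounded uniformly in $\ell$. Multiplying $\phi_0$ by a cutoff at scale $\ell$ gives $\phi\in C^\infty(\Tb^{d-1})$ with the following properties:
\begin{itemize}
\item $\|\phi\|\sim1$, $|\phi|\lesssim\ell$ outside $Z$, and $\phi=0$ where $\dist(x',Z)\ge2\ell$;
\item $h_0=(-\Delta-E_0)\phi$ is supported in $Y=\{\ell\le\dist(x',Z)\le2\ell\}$, and $|\partial^\iota h_0|\lesssim\ell^{-1-|\iota|}$ for every multi-index $\iota$.
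\end{itemize}
Put $q^2=n^2+E_0$, and define $P$ and $\Gamma$ as before. Then $e^{-inz}Pe^{inz}=-2in\partial_z-\Delta-E_0$.

Let $w$ be the convolution of $W^-_{c\ell}$ with a standard mollifier supported in $B(0,c\ell)$. Then $0\le w\le W$, and on $Y$ we have $[w]\sim\ell^\gamma$ and $[|\partial^\iota w|]\lesssim\ell^{\gamma-|\iota|}$. Say that a smooth function $h$ has \textit{size} $A$ if it is supported in $Y\times\Tb$ and $[|\partial^\iota h|]\lesssim A\ell^{-|\iota|}$ for every $\iota$. Integrating in $z$, we can write any such function as
\[
h=[h]\,w/[w]+\partial_z\tilde h,\qquad\text{where $\tilde h$ has size $A$ and }|\tilde h|\lesssim A .
\]
Define recursively $\phi_{j+1}=\tilde h_j/(2in)$ and $h_{j+1}=(-\Delta-E_0)\phi_{j+1}$. Then $h_j$ has size $\ell^{-1}(n\ell^2)^{-j}$, and $|\phi_{j+1}|\lesssim(n\ell)^{-1}\le\ell$. The function $\psi=e^{inz}(\phi+\phi_1+\dots+\phi_N)$ satisfies $\|\psi\|\sim1$ and
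\[
P\psi=e^{inz}\frac w{[w]}\sum_{j<N}[h_j]+e^{inz}h_N=:\Gamma^{1/2}g+f_0 ,
\]
where $g=0$ wherever $\Gamma=0$. We fix $N$ so large that $\|f_0\|\lesssim1/n$.

Let $\e=q\ell^{\gamma+3}$. Using $w\le W$, $|Y|\lesssim\ell$ and $q\ell^{\gamma+2}\ge1$, we find
\[
\|g\|^2\lesssim(q\ell^{\gamma+1})^{-1}\le\e,\qquad\|\Gamma^{1/2}\psi\|^2\lesssim\e,\qquad\|f_0\|\lesssim\e .
\]
Let $R$ be the norm of $(P+i\Gamma)^{-1}$, and solve $(P+i\Gamma)u=\psi$. Then $\|u\|\lesssim R$ and $\|\Gamma^{1/2}u\|^2\lesssim R$, so
\[
1\lesssim\|\psi\|^2=\langle u,P\psi\rangle+i\langle\Gamma u,\psi\rangle\lesssim(R\e)^{1/2}+R\e .
\]
Hence $R\gtrsim\e^{-1}\sim q^{1/(\gamma+2)-\eta(\gamma+3)}$. Since $\eta$ is arbitrarily small, the lemma follows.
\end{proof}

\begin{proof}[Proof of (c)]
For the slab, Lemma \ref{l:lower} applies with $Z=\{|x_1|>1\}$ and $\gamma=\beta$.

In the second example, $\rho=1-|x'|^2-z^m$ restricts to a nonconstant polynomial of degree at most $m$ on every line, so the contact order is at most $m$. On $\omega$ we have $W\sim\rho^\beta$. Take $Z=\{|x'|>1\}$. If $\dist(x',Z)\le3\ell$, then $W(x',\cdot)\lesssim\ell^\beta$ and it vanishes unless $|z|\lesssim\ell^{1/m}$. If also $\dist(x',Z)\ge\ell/2$ and $c$ is small, then $W^-_{c\ell}\gtrsim\ell^\beta$ for $|z|\le c\ell^{1/m}$. So Lemma \ref{l:lower} applies with $\gamma=\beta+1/m$.
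\end{proof}

\end{document}
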